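\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\def\qed{\hfill\rule{2.3mm}{2.3mm}\par\medskip}

\title{A direct proof of the exponential decay in weighted spaces
for the damped KdV equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pazoto and Rosier proved that a damping which is active near infinity
stabilizes the Korteweg-de Vries equation on the half-line exponentially, both
in $L^2((x+1)^mdx)$ and in $L^2(e^{2bx}dx)$. We give a short, self-contained
proof based on two differential inequalities. It uses no compactness, no unique
continuation theorem and no induction on $m$, and it does not assume the decay
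in $L^2$. It also gives a rate independent of $m$ and of the size of the data,
and a larger range of exponents $b$.
\end{abstract}

\section{Introduction}

The Korteweg-de Vries (KdV) equation describes long waves of small amplitude
that travel in one direction along a channel. If the motion is prescribed at
one end of the channel, the equation is posed on a half-line, as in the work of
Bona and Winther \cite{BW}. This paper deals with the damped problem
\begin{equation}\label{kdv}
\begin{cases}
u_t+u_x+u_{xxx}+uu_x+a(x)u=0,\quad x,t\in\R^+,\\
u(0,t)=0,\quad t>0,\\
u(x,0)=u_0(x),\quad x>0.
\end{cases}
\end{equation}
We assume throughout that there are numbers $a_0,x_0>0$ for which
\begin{equation}\label{hyp}
a\in L^\infty(\R^+),\qquad a\ge0\ \text{ a.e. in }\R^+,\qquad
a\ge a_0\ \text{ a.e. in }(x_0,+\infty).
\end{equation}

For smooth solutions one has
$$
\frac{d}{dt}\int_0^\infty u^2dx=-2\int_0^\infty a u^2dx-u_x^2(0,t).
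$$
The difficulty is that the damping may vanish on $(0,x_0)$, an interval of
arbitrary length. Linares and Pazoto \cite{LP} proved that the $L^2$ norm
nevertheless decays exponentially, uniformly for bounded data. They also
required damping near $x=0$; as noted in \cite{PR}, a result of Rosier and Zhang
\cite{RZ} removes this requirement. The proof, like those on a bounded interval
\cite{PMVZ,P}, uses compactness to reduce an observability inequality to a
unique continuation property.

Pazoto and Rosier then considered the weighted spaces
$$
L^2_{(x+1)^mdx}=L^2(\R^+;(x+1)^mdx),\qquad L^2_b=L^2(\R^+;e^{2bx}dx).
$$
Their main result \cite[Theorems 3.1 and 3.6]{PR} is the following.

\begin{theorem}\label{main}
Assume \eqref{hyp}. Let $X=L^2_{(x+1)^mdx}$ with $m\ge1$ an integer, or let
$X=L^2_b$ with $b>0$ and $4b^3+b<a_0$. Given $R>0$, one can find $C,\nu>0$
such that the solutions of \eqref{kdv} with $\|u_0\|_X\le R$ obey
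$$
\|u(t)\|_X\le Ce^{-\nu t}\|u_0\|_X,\qquad t\ge0.
$$
\end{theorem}

The proof in \cite{PR} takes the $L^2$ decay and the observability inequality
from \cite{LP}. It builds Lyapunov functions for the polynomial weights by
induction on $m$. A separate argument, which uses the decay of $u_x$, treats the
exponential weight. Pazoto and Souza \cite{PS} later adapted the latter argument
to a coupled system, again starting from a known $L^2$ decay.

Our purpose is to prove Theorem \ref{main} directly from the equation. There are
two steps.

The first step replaces compactness and unique continuation by one multiplier.
We cut $u$ off inside the damped region, take its primitive $U$, and set
$v=e^{\lambda x}U$. Multiplying the equation for $v$ by $v_{xx}+\omega^2v$,
where $3\omega^2=\lambda^2+1$, controls $u$ on $(0,x_0)$, and the remaining
boundary terms have the right sign. Because we work with the primitive, the
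resulting functional is bounded by the energy, and the nonlinear term is
absorbed using only the $L^2$ bound on $u$. This gives the decay in $L^2$.

The second step treats all the weights together. Gronwall's lemma gives the
decay for the bounded weights $w_s(x)=(1+e^{2b(s-x)})^{-1}$, uniformly in $s$.
Integrating in $s$ yields the polynomial weights, and letting $s\to+\infty$
yields the exponential one. A reader who grants the $L^2$ decay, as is done in
\cite{PR}, needs only Lemmas \ref{kato} and \ref{logistic} and these two
operations.

The conclusions, Theorems \ref{pol} and \ref{exp}, are somewhat stronger than
Theorem \ref{main}. The rate $\nu$ depends neither on $R$ nor on $m$, the data
need only be bounded in $L^2$, and the condition $4b^3+b<a_0$ is relaxed to
$b^3+b<a_0$. We do not revisit the well-posedness theory of \cite{PR} or its
corollaries on the derivatives of $u$.

Several of our tools are classical. Lemma \ref{kato} is a form of Kato's
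weighted identity \cite{K}, which is also the basic tool in \cite{PR}. Bounded
approximations of exponential weights go back to \cite{K}, and weights such as
$w_s$ are familiar from the monotonicity formulas of Martel and Merle \cite{MM}.
Lemma \ref{carleman} is an inequality of Carleman type, obtained by the usual
device of multiplying by the symmetric part of the conjugated operator. For
earlier Carleman estimates for KdV see \cite{SS,R,RZ} and, with linear phases,
\cite{KPV}. Time averages are used for regularization as in \cite{RZ}, and the
passage from an integral bound to exponential decay is Datko's argument
\cite{D}. Our contribution is the way these tools are combined in the two steps
above. No result from these papers is needed in the proofs of the theorems.

Section 2 contains the two differential inequalities. In Section 3 we deduce
the decay in $L^2$, in $L^2_{(x+1)^mdx}$ and in $L^2_b$.

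\section{A priori estimates}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R^+)$ and
$L^\infty(\R^+)$. Integrals without limits are taken in $x$ over $\R^+$, and
$$
P=\partial_t+\partial_x+\partial_x^3 .
$$
An inequality $y'\le k$, with $y$ continuous and $k$ locally integrable, is
meant in the sense of distributions. Equivalently,
$y(t_2)-y(t_1)\le\int_{t_1}^{t_2}k\,dt$ whenever $0\le t_1\le t_2$.

\begin{definition}
A {\em solution} of \eqref{kdv} is a real function $u$ that belongs to
$C([0,T];L^2(\R^+))\cap L^2(0,T;H^1_0(\R^+))$ for all $T>0$, satisfies the
equation in the sense of distributions, and equals $u_0$ at $t=0$.
\end{definition}

This class contains the solutions to which Theorem \ref{main} refers, namely
those of \cite[Theorems 2.3 and 2.5, Remark 2.6]{PR}. Uniqueness plays no role
below, and the estimates hold with the same proofs and constants for a solution
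given only on a finite time interval. To justify integrations by parts we use
the averages
$$
z^\ep(t)=\frac1\ep\int_t^{t+\ep}z(\tau)\,d\tau .
$$
They commute with $P$, and they converge to $z$ as $\ep\to0$ in each of the
spaces $C([0,T];H^k)$ and $L^p(0,T;H^k)$, $p<\infty$, in which they are used.

\subsection{The weighted energy inequality}

\begin{lemma}\label{kato}
Let $w\ge0$ be bounded on $\R^+$, with $w'=\phi^2$, where $\phi$ is smooth and
$\phi,\phi',\phi''$ are bounded. Then every solution of \eqref{kdv} satisfies
\begin{equation}\label{eqkato}
\frac{d}{dt}\int wu^2+2\|(\phi u)_x\|^2+2\int awu^2
\le\int\Big[(1+\|u\|^{4/3})\phi^2+2\phi'^2-\phi\phi''\Big]u^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
We have $Pu=f$ with $f=-uu_x-au\in L^1(0,T;L^2)$. Hence $Pu^\ep=f^\ep$, with
$u^\ep\in C^1([0,T];L^2)\cap C([0,T];H^1_0)$ and $f^\ep\in C([0,T];L^2)$. The
equation then shows that $u^\ep\in C([0,T];H^3)$. Multiplying it by $2wu^\ep$
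and integrating by parts, we find
$$
\frac{d}{dt}\int w(u^\ep)^2+3\int w'(u^\ep_x)^2+w(0)u^\ep_x(0,t)^2
=\int(w'+w''')(u^\ep)^2+2\int wu^\ep f^\ep .
$$
Drop the boundary term, integrate in time and let $\ep\to0$. Since
$2\int wuf=\frac23\int w'u^3-2\int awu^2$, the result is
$$
\frac{d}{dt}\int wu^2+3\int w'u_x^2+2\int awu^2
\le\int(w'+w''')u^2+\frac23\int w'u^3 .
$$
Put $z=\phi u$. Then $\int w'u_x^2=\|z_x\|^2+\int\phi\phi''u^2$ and
$w'''=2\phi'^2+2\phi\phi''$. Finally, $\|z\|_\infty^2\le2\|z\|\,\|z_x\|$ and
Young's inequality give
$$
\frac23\int w'u^3=\frac23\int uz^2\le\|u\|\,\|z\|^{3/2}\|z_x\|^{1/2}
\le\|z_x\|^2+\|u\|^{4/3}\|z\|^2 ,
$$
and \eqref{eqkato} follows.
\qed

\subsection{An inequality for the primitive}

\begin{lemma}\label{carleman}
Let $L,\lambda>0$, and let $U\in C([0,T];H^1(\R^+))\cap L^2(0,T;H^2(\R^+))$ for
all $T>0$. Suppose that $U=0$ for $x\ge L$, that $U_x(0,t)=0$, and that
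$PU\in L^2(0,T;L^2(\R^+))$ for all $T>0$. Then the function
$$
Q(t)=\int e^{2\lambda x}\Big(U_x^2-\frac{4\lambda^2+1}{3}\,U^2\Big)
$$
satisfies
\begin{equation}\label{eqcarleman}
Q'+\frac{3\lambda}{16L}\|e^{\lambda x}U_x\|_\infty^2
\le\frac1{3\lambda}\|e^{\lambda x}PU\|^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
The integrated form of \eqref{eqcarleman} passes to the limit from $U^\ep$ to
$U$. As in the previous proof, we may therefore assume that
$U\in C^1([0,T];H^1)\cap C([0,T];H^3)$. Set
$$
v=e^{\lambda x}U,\qquad \omega^2=\frac{\lambda^2+1}{3},\qquad
h=v_{xx}+\omega^2v,\qquad \rho=v_x^2+\omega^2v^2 ,
$$
and note that $\rho_x=2v_xh$. With $\kappa=(8\lambda^2+2)/3>0$ we have
$$
(\partial_x-\lambda)^3+(\partial_x-\lambda)
=(\partial_x-3\lambda)(\partial_x^2+\omega^2)+\kappa\,\partial_x ,
$$
so that
\begin{equation}\label{conj}
v_t+h_x-3\lambda h+\kappa v_x=e^{\lambda x}PU .
\end{equation}
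Multiply \eqref{conj} by $-2h$ and integrate. As $v_x(0,t)=\lambda v(0,t)$, the
first term gives
\begin{align*}
-2\int v_th
&=\frac{d}{dt}\Big(\lambda v^2(0,t)+\int(v_x^2-\omega^2v^2)\Big)\\
&=\frac{d}{dt}\int\Big((v_x-\lambda v)^2-(\lambda^2+\omega^2)v^2\Big)=Q' .
\end{align*}
The second and fourth terms are exact derivatives in $x$. Therefore
$$
Q'+h^2(0,t)+6\lambda\|h\|^2+\kappa\rho(0,t)=-2\int h\,e^{\lambda x}PU
\le3\lambda\|h\|^2+\frac1{3\lambda}\|e^{\lambda x}PU\|^2 .
$$
Both boundary terms are nonnegative, so it remains to bound $\|h\|$ from below.
Since $\rho$ vanishes for $x\ge L$ and $|\rho_x|\le2\rho^{1/2}|h|$, we have
$\|\rho\|_\infty\le2\|\rho\|_\infty^{1/2}\sqrt L\,\|h\|$. By the Cauchy-Schwarz
inequality,
$$
e^{2\lambda x}U_x^2=(v_x-\lambda v)^2
\le\Big(1+\frac{\lambda^2}{\omega^2}\Big)\rho\le4\rho\le16L\|h\|^2 ,
$$
which proves \eqref{eqcarleman}.
\qed

\section{Asymptotic behavior}

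\subsection{Decay in $L^2$}

We first recover the decay theorem of \cite{LP} for our class of solutions.

\begin{theorem}\label{L2}
Assume \eqref{hyp}. There is $\nu_0>0$, depending only on $a$, with the
following property. For each $R>0$ there is $C>0$ such that every solution with
$\|u_0\|\le R$ satisfies
$$
\|u(t)\|\le Ce^{-\nu_0t}\|u_0\|,\qquad t\ge0 .
$$
\end{theorem}

\noindent{\bf Proof.}
Here $C$ denotes constants that depend only on $a$ and $R$. Let $L=x_0+1$, and
fix a smooth function $\chi$ equal to $1$ on $[0,x_0]$ and to $0$ on
$[L,+\infty)$. Put $D(t)=\int au^2$. The derivatives of $\chi$ are supported in
$[x_0,L]$, and $\int_{x_0}^\infty u^2dx\le D/a_0$.

\medskip
\noindent{\sc Step 1. The damped region.}
Lemma \ref{kato} with $w=1$ shows that $\|u(t)\|$ is nonincreasing and that
$2\int_0^\infty D\,dt\le\|u_0\|^2$. With $\phi=\chi'$ and
$w(x)=\int_0^x\chi'(y)^2dy$, it gives
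$\frac{d}{dt}\int wu^2+2\|(\chi'u)_x\|^2\le CD$. Since
$\chi'u_x=(\chi'u)_x-\chi''u$, we obtain
\begin{equation}\label{damped}
\int_0^\infty\big(D+\|\chi'u_x\|^2\big)\,dt\le C\|u_0\|^2 .
\end{equation}

\medskip
\noindent{\sc Step 2. The interval $(0,x_0)$.}
Let $U(x,t)=-\int_x^\infty\chi(y)u(y,t)\,dy$, so that $U_x=\chi u$. By
\eqref{kdv},
$$
P(\chi u)=\Big(3\chi'u_x-\frac12\chi u^2\Big)_x+r,\qquad
r=(\chi'+\chi'''-a\chi)u+\frac12\chi'u^2 .
$$
All these functions vanish for $x>L$, so an integration in $x$ gives
$$
PU=-\frac12uU_x+g,\qquad g=3\chi'u_x-\int_x^\infty r\,dy .
$$
The Cauchy-Schwarz inequality and $\|u\|\le R$ yield $\int|r|\le CD^{1/2}$. As
$g$ is supported in $[0,L]$, it follows from \eqref{damped} that
$\int_0^\infty\|g\|^2dt\le C\|u_0\|^2$. Moreover,
$$
\|e^{\lambda x}PU\|^2
\le\frac{R^2}{2}\|e^{\lambda x}U_x\|_\infty^2+2e^{2\lambda L}\|g\|^2 .
$$
Thus $U$ satisfies the hypotheses of Lemma \ref{carleman}. Choose $\lambda$ so
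large that $\frac{3\lambda}{16L}-\frac{R^2}{6\lambda}\ge1$. Then
\eqref{eqcarleman} implies
$$
Q'+\|\chi u\|_\infty^2\le C\|g\|^2 .
$$
Since $|Q(t)|\le C\|u(t)\|^2\le C\|u_0\|^2$, we conclude that
\begin{equation}\label{undamped}
\int_0^\infty\|\chi u\|_\infty^2\,dt\le C\|u_0\|^2 .
\end{equation}

\medskip
\noindent{\sc Step 3. Conclusion.}
We have $\|u\|^2\le x_0\|\chi u\|_\infty^2+D/a_0$, and $\|u\|$ is nonincreasing.
By \eqref{damped} and \eqref{undamped}, there is a constant $K(R)>0$ such that
$$
t\,\|u(t)\|^2\le\int_0^t\|u(\tau)\|^2d\tau\le K(R)\|u_0\|^2 .
$$
In particular $\|u(t)\|\le1$ for $t\ge T_R=R^2K(R)$. Applied with $R=1$ to the
time translates of $u$, the same inequality gives
$\|u(t+4K(1))\|\le\frac12\|u(t)\|$ for $t\ge T_R$. The theorem follows with
$\nu_0=(\ln2)/(4K(1))$ and $C=2e^{\nu_0T_R}$.
\qed

\subsection{Decay in $L^2_{(x+1)^mdx}$}

The next lemma is the source of both weighted estimates.

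\begin{lemma}\label{logistic}
Assume \eqref{hyp}. Let $b>0$ satisfy $b^3+b<a_0$, let
$0<\nu<\min\{\nu_0,\,a_0-b^3-b\}$, and set
$$
w_s(x)=\frac1{1+e^{2b(s-x)}},\qquad s\in\R .
$$
For each $R>0$ there is $C>0$, independent of $s$, such that every solution with
$\|u_0\|\le R$ satisfies
\begin{equation}\label{eqlogistic}
\int w_s(x)u^2(x,t)\,dx\le Ce^{-2\nu t}\int w_s(x)u_0^2(x)\,dx,\qquad t\ge0 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
We have $w_s'=\phi^2\le2bw_s$ with $\phi(x)=\sqrt{b/2}\,/\cosh(b(x-s))$, and
$$
2\phi'^2-\phi\phi''=\phi^3(1/\phi)''=b^2\phi^2 .
$$
Let $y(t)=\int w_su^2$. As $w_s$ is increasing, \eqref{hyp} gives
$\int aw_su^2\ge a_0y-a_0w_s(x_0)\|u\|^2$. Lemma \ref{kato} therefore yields
$$
y'+2(a_0-b^3-b)\,y\le2b\|u\|^{4/3}y+2a_0w_s(x_0)\|u\|^2 .
$$
Now $w_s(x_0)\le e^{2bx_0}w_s(0)$ and $w_s(0)\|u_0\|^2\le y(0)$. By Theorem
\ref{L2}, the function $Y=e^{2\nu t}y$ thus satisfies
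$$
Y'\le Ce^{-4\nu_0t/3}\,Y+Ce^{-2(\nu_0-\nu)t}\,Y(0),
$$
with $C$ independent of $s$. Both exponentials are integrable on $\R^+$, so
Gronwall's lemma gives $Y(t)\le CY(0)$.
\qed

\begin{theorem}\label{pol}
Assume \eqref{hyp}. There is $\nu>0$, depending only on $a$, with the following
property. For each real $m\ge1$ and each $R>0$ there is $C>0$ such that every
solution with $u_0\in L^2_{(x+1)^mdx}$ and $\|u_0\|\le R$ satisfies
$$
\|u(t)\|_{L^2_{(x+1)^mdx}}\le Ce^{-\nu t}\|u_0\|_{L^2_{(x+1)^mdx}},
\qquad t\ge0 .
$$
\end{theorem}

\noindent{\bf Proof.}
Fix any $b$ and $\nu$ as in Lemma \ref{logistic}. Multiply \eqref{eqlogistic} by
$s^{m-1}$ and integrate over $s>0$. By Tonelli's theorem, \eqref{eqlogistic}
holds with $w_s$ replaced by $W(x)=\int_0^\infty s^{m-1}w_s(x)\,ds$. This weight
is comparable to $(x+1)^m$. Indeed, $w_s(x)\ge(1+e^{2b})^{-1}$ for $s\le x+1$,
and $w_s(x)\le\min\{1,e^{-2b(s-x)}\}$, so that
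$$
\frac{(x+1)^m}{m(1+e^{2b})}\le W(x)
\le\frac{x^m}{m}+\int_0^\infty(x+\sigma)^{m-1}e^{-2b\sigma}d\sigma
\le C(x+1)^m .
$$
\qed

\subsection{Decay in $L^2_b$}

\begin{theorem}\label{exp}
Assume \eqref{hyp}, and let $b>0$ satisfy $b^3+b<a_0$. There is $\nu>0$,
depending only on $a$ and $b$, with the following property. For each $R>0$ there
is $C>0$ such that every solution with $u_0\in L^2_b$ and $\|u_0\|\le R$
satisfies
$$
\|u(t)\|_{L^2_b}\le Ce^{-\nu t}\|u_0\|_{L^2_b},\qquad t\ge0 .
$$
\end{theorem}

\noindent{\bf Proof.}
Multiply \eqref{eqlogistic} by $e^{2bs}$ and let $s\to+\infty$. The weights
$e^{2bs}w_s(x)=(e^{-2bs}+e^{-2bx})^{-1}$ increase to $e^{2bx}$, so the monotone
convergence theorem gives the result.
\qed

Since $\|u_0\|\le\|u_0\|_X$ for both choices of $X$, Theorems \ref{pol} and
\ref{exp} contain Theorem \ref{main}.

\begin{remark}\rm
The threshold in Theorem \ref{exp} cannot be raised. Let $a\equiv a_0$ and
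$b^3+b>a_0$, and let $k\in(0,b)$ solve $k^3+k=a_0$. Define $\psi$ by
$$
\psi'''+\psi'=a_0\psi,\qquad \psi(0)=\psi'(0)=0,\qquad \psi''(0)=1 .
$$
The characteristic roots have real parts $k$ and $-k/2$, so $\psi$ and its
derivatives are $O(e^{kx})$. For every $u_0\in L^2_b$, \cite[Theorem 2.3]{PR}
provides a solution in $C([0,+\infty);L^2_b)$, and testing \eqref{kdv} against
$\psi$ gives $\frac{d}{dt}\int\psi u=\frac12\int\psi'u^2$. If the estimate of
Theorem \ref{exp} held for small data, integration over $t>0$ would give
$|\int\psi u_0|\le C\|u_0\|_{L^2_b}^2$. This fails for small multiples of any
$u_0$ with $\int\psi u_0\ne0$. We make no claim when $b^3+b=a_0$.
\end{remark}

\end{document}
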